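\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tr}{Tr}

\title[A short proof of the geometric height inequality]
{A short proof of the geometric height inequality for ample cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a non-isotrivial smooth projective variety with ample cotangent
bundle over a one-variable function field $F$ of characteristic zero.
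Moriwaki proved that the algebraic points of $X$ outside a proper closed
subset satisfy $h_L(P) \leq A \cdot d(P) + O(1)$. In this note we derive the
inequality from Serre's theorems and the trace of a matrix. The exceptional
set is the support of an explicit coherent $\OO_X$-algebra. If that support
were all of $X$, the trace would split the Kodaira--Spencer extension. The same
algebra gives a short proof of Noguchi's theorem that $X(F)$ is not dense.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ denotes an algebraically closed field of characteristic zero,
$C$ a smooth projective curve over $k$, and $F$ its function field.

Consider a smooth, projective, geometrically irreducible variety $X$ over $F$
with a line bundle $L$. Choose any \emph{model}, that is, a morphism
$f : \XX \to C$ from a smooth projective $k$-variety with generic fiber $X$,
and a line bundle $\LL$ on $\XX$ extending $L$. As in \cite{Mo}, we call $X$
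\emph{non-isotrivial} if the Kodaira--Spencer map
$T_{C,c} \to H^1(\XX_c, T_{\XX_c})$ is non-zero for all $c$ in a dense open
subset of $C$. A point $P \in X(\bar F)$ determines a morphism
$\iota_P : C_P \to \XX$ from the smooth projective curve with function field
$F(P)$. Its \emph{geometric height} and \emph{geometric logarithmic
discriminant} are
\[
 h_L(P) = \frac{\deg \iota_P^*\LL}{[F(P):F]}
 \qquad\text{and}\qquad
 d(P) = \frac{2g(C_P)-2}{[F(P):F]}.
\]
For curves, linear bounds for $h_L$ in terms of $d$ are due to Szpiro, Parshin,
Esnault--Viehweg, Vojta \cite{Vo} and Moriwaki; they are listed in
\cite[\S0]{Mo}. Our purpose is to give a simpler proof of the bound in
arbitrary dimension, which is the main theorem of \cite{Mo}.

\begin{thmA}[Moriwaki]
Let $X$ and $L$ be as above. Suppose that $X$ is non-isotrivial and that
$\Omega^1_{X/F}$ is ample. Then, for some closed subset $Y \subsetneq X$ and
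some $A>0$, every $P \in X(\bar F) \setminus Y(\bar F)$ satisfies
\[
 h_L(P) \leq A \cdot d(P) + O(1).
\]
\end{thmA}

The method also shortens the proof of the application made in \cite{Mo}.

\begin{thmB}[Noguchi \cite{No}]
Under the same hypotheses, some non-empty open subset of $X$ has no
$F$-rational point.
\end{thmB}

The difficulty in Theorem~A is to exploit the fact that $E = \Omega^1_{X/k}$
is a \emph{non-split} extension of $\Omega^1_{X/F}$ by $\OO_X$. We know of two
earlier ways to do this. Both study the geometry of $\PP(E)$.

\begin{center}
\small
\begin{tabular}{p{0.26\textwidth}p{0.66\textwidth}}
M.~Martin-Deschamps \cite{MD} &
A power of $\OO_{\PP(E)}(1)$ is free and defines a generically finite
morphism. The contracted locus is finite and generically radicial over $X$, so
a component dominating $X$ would be a section. \\[4pt]
A.~Moriwaki \cite{Mo} &
By the Enriques--Severi--Zariski lemma, the extension stays non-split on a
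general complete intersection curve. There it is ample by Hartshorne's
criterion \cite{Ha2}, which rests on the theory of semistable bundles.
\end{tabular}
\end{center}

\noindent
The first method is in the line of Grauert \cite{Gr} and Noguchi \cite{No}, and
was designed for rational points; see \cite[\S1, \S2.1]{GR} for an account.

Here neither the contraction nor the restriction to curves is needed, and we
form no projective bundle. We divide $\Sym E$ by the differential equations
which a point violating the inequality must satisfy. These equations are
monic, so the quotient is a coherent $\OO_X$-algebra. If it had positive rank,
its trace divided by its rank would split $E$. Hence its support is a proper
closed subset, and this is $Y$. Ampleness is used only through Serre's
theorems.

What we contribute is this shortcut, Proposition~\ref{prop:key}; its
ingredients are old. Proposition~\ref{prop:height} is the familiar degree count
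of Grauert and Vojta. Lemma~\ref{lem:lift} is the classical lifting argument
from the proof of the Nakai--Moishezon criterion, and it also opens the proof
of \cite[Proposition~2.3]{Mo}. Splitting by a trace is standard, and occurs for
another purpose in \cite[Lemma~1.4]{Mo}. The idea that a locus of tangent
directions finite over $X$ forces a splitting belongs to \cite{Gr}, \cite{No}
and \cite{MD}. No result of these papers is assumed below.

In \S1 we bound heights by means of symmetric differentials. In \S2 we
construct the differentials and control their common zeros. The two theorems
follow in \S3.

\section{Symmetric differentials and geometric heights}

Fix $t \in F \setminus k$. Every finite extension $F'$ of $F$ is separable over
$k(t)$, so $\Omega^1_{F'/k} = F'\,dt$. Put
$E = \Omega^1_{X/k} = \Omega^1_{\XX/k}|_X$. Since $X$ is smooth over $F$, we
have an exact sequence of vector bundles
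\begin{equation}\label{eq:KS}
 0 \to \OO_X \xrightarrow{\ dt\ } E \to \Omega^1_{X/F} \to 0. \tag{1.0.1}
\end{equation}

Given a morphism $\phi : T \to X$ and homomorphisms
$\lambda : \phi^*E \to \OO_T$ and $s : L \to S^nE$, we write
\[
 \lambda(s) = S^n\lambda \circ \phi^*s \ :\ \phi^*L \to \OO_T .
\]
The main example comes from a point $P \in X(\bar F)$, viewed as a morphism
$\Spec F(P) \to X$. Pulling back $1$-forms and dividing by $dt$ gives a linear
map
\[
 \lambda_P : P^*E \to F(P), \qquad \lambda_P(dt) = 1.
\]

\begin{prop}\label{prop:height}
For each homomorphism $s : L \to S^nE$ there is a constant $c_s$ such that
$h_L(P) \leq n \cdot d(P) + c_s$ whenever $\lambda_P(s) \neq 0$.
\end{prop}

\begin{proof}
As a rational section of $S^n\Omega^1_{\XX/k} \otimes \LL^{-1}$, $s$ has its
poles in finitely many fibers of $f$. So it is a global section of
$S^n\Omega^1_{\XX/k} \otimes \LL^{-1} \otimes f^*\OO_C(D)$ for some divisor $D$
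on $C$. Its pull-back to $C_P$ is a global section of the line bundle
\[
 (\Omega^1_{C_P/k})^{\otimes n} \otimes
 \iota_P^*\bigl(\LL^{-1} \otimes f^*\OO_C(D)\bigr),
\]
equal to $\lambda_P(s)\,dt^n$ at the generic point. If $\lambda_P(s) \neq 0$,
this line bundle has non-negative degree. Dividing the degree by $[F(P):F]$, we
get $n \cdot d(P) - h_L(P) + \deg D \geq 0$.
\end{proof}

\section{Extensions of ample vector bundles}

In this section $X$ may be any normal integral projective variety over a field
of characteristic zero. We fix a line bundle $L$ and an exact sequence of
vector bundles
\begin{equation}\label{eq:ext}
 0 \to \OO_X \xrightarrow{\ e\ } E \to Q \to 0 \tag{2.0.1}
\end{equation}
with $Q$ ample. We need only Serre's theorems for $Q$: for every coherent sheaf
$G$ and all large $n$, the sheaf $S^nQ \otimes G$ is globally generated and has
no higher cohomology \cite[\S\S2--3]{Ha1}. (These properties, like ampleness,
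are unaffected by extending the ground field.)

\begin{lem}\label{lem:lift}
There are $n \geq 1$ and homomorphisms $s_1, \dots, s_m : L \to S^nE$ with
\begin{equation}\label{eq:monic}
 S^nE = e \cdot S^{n-1}E + s_1(L) + \dots + s_m(L). \tag{2.1.1}
\end{equation}
\end{lem}

\begin{proof}
In the exact sequence
\[
 0 \to S^{n-1}E \otimes L^{-1} \xrightarrow{\ e\ } S^nE \otimes L^{-1}
   \to S^nQ \otimes L^{-1} \to 0,
\]
the last term is globally generated and has no $H^1$ for all large $n$. For
these $n$ the map
$H^1(X, S^{n-1}E \otimes L^{-1}) \to H^1(X, S^nE \otimes L^{-1})$ is onto.
A dimension cannot drop forever, so the map is bijective for one such $n$.
Then all sections of $S^nQ \otimes L^{-1}$ lift, and we take for
$s_1, \dots, s_m$ a basis of $H^0(X, S^nE \otimes L^{-1})$.
\end{proof}

\begin{lem}\label{lem:trace}
Let $\BB$ be a commutative $\OO_X$-algebra which is coherent as a module and
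has generic rank $r > 0$. Then there is an $\OO_X$-linear map
$\tau : \BB \to \OO_X$ with $\tau(1) = 1$.
\end{lem}

\begin{proof}
Let $U \subset X$ be a non-empty affine open set and $b \in \BB(U)$.
Multiplication by $b$ is an endomorphism of the generic stalk of $\BB$, an
$r$-dimensional vector space over the function field of $X$. Since $b$ is
integral over $\OO_X(U)$, so are the eigenvalues of this endomorphism, and so
is its trace $\Tr(b)$. By normality, $\Tr(b) \in \OO_X(U)$. Take
$\tau = \Tr / r$.
\end{proof}

\begin{prop}\label{prop:key}
Let $s_1, \dots, s_m$ be as in Lemma~\ref{lem:lift}. If \eqref{eq:ext} does not
split, there is a closed subset $Y \subsetneq X$ with the following property.
For every morphism of schemes $\phi : T \to X$ with $\phi(T) \not\subset Y$ and
every $\lambda : \phi^*E \to \OO_T$ with $\lambda(e) = 1$, some $\lambda(s_i)$
is non-zero.
\end{prop}

\begin{proof}
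Consider the quasi-coherent algebra
\[
 \BB = \Sym E \big/ \bigl(e - 1,\ s_1(L), \dots, s_m(L)\bigr)
\]
and put $Y = \Supp \BB$. Let $\BB_j$ be the image of $S^jE$ in $\BB$. As $e=1$
in $\BB$, the $\BB_j$ increase with $j$, and \eqref{eq:monic} gives
$\BB_n = \BB_{n-1}$. Multiplying repeatedly by $\BB_1$, we find
$\BB = \BB_{n-1}$. Thus $\BB$ is coherent and $Y$ is closed.

If $Y = X$, then Lemma~\ref{lem:trace} applies, and the composite
$E \to \BB \xrightarrow{\tau} \OO_X$ sends $e$ to $1$. This splits
\eqref{eq:ext}. Hence $Y \neq X$.

Finally, suppose that $\lambda(e) = 1$ and all $\lambda(s_i)$ vanish. Then
$\lambda$ induces a homomorphism of algebras $\phi^*\BB \to \OO_T$. It sends
$1$ to $1$, so no stalk of $\phi^*\BB$ is zero. Therefore $\phi(T) \subset Y$.
\end{proof}

\section{Proofs of Theorem A and Theorem B}

\subsection{Proof of Theorem A}
The sequence \eqref{eq:KS} does not split. Indeed, a splitting would spread out
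to a splitting of
\[
 0 \to f^*\Omega^1_{C/k} \to \Omega^1_{\XX/k} \to \Omega^1_{\XX/C} \to 0
\]
over a dense open subset of $C$ above which $f$ is smooth. The
Kodaira--Spencer map at $c$ is the class of this extension restricted to
$\XX_c$, so it would vanish on that open set.

Apply Proposition~\ref{prop:key} to \eqref{eq:KS}, with $e = dt$. For each
$P \in X(\bar F) \setminus Y(\bar F)$ it gives an $i$ with
$\lambda_P(s_i) \neq 0$. By Proposition~\ref{prop:height},
\[
 h_L(P) \leq n \cdot d(P) + \max_i c_{s_i}.
\]
This is the theorem, with $A = n$. \qed

\begin{rem}
The constant can be read off from $X$ and $L$. Suppose that
$S^j\Omega^1_{X/F} \otimes L^{-1}$ is globally generated and has no $H^1$ for
all $j \geq n_0$, where $n_0 \geq 1$. Put
$b = \sum_{j=0}^{n_0-1} h^1(X, S^j\Omega^1_{X/F} \otimes L^{-1})$. Then
$h^1(X, S^{n_0-1}E \otimes L^{-1}) \leq b$, so the dimension in
Lemma~\ref{lem:lift} drops at most $b$ times for $n \geq n_0$. Theorem~A
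therefore holds with some $A \leq n_0 + b$.
\end{rem}

\subsection{Proof of Theorem B}
Embed $X$ in $\PP^N_F$ with coordinates $x_0, \dots, x_N$, and take $n$, $s_i$
and $Y$ as above for $L = \OO_X(1)$. Non-isotriviality forces $\dim X > 0$, so
it is enough to show that $\Sigma = X(F) \setminus Y(F)$ is finite.

Choose a divisor $D$ on $C$ such that all the $s_i(x_j) \in H^0(X, S^nE)$
extend to global sections of $S^n\Omega^1_{\XX/k} \otimes f^*\OO_C(D)$. The
$k$-vector space
\[
 W = \bigl\{\, w \in F \ \big|\
   w\,dt^n \in H^0\bigl(C, (\Omega^1_{C/k})^{\otimes n}(D)\bigr) \bigr\}
\]
has finite dimension. For $P \in \Sigma$, some $\lambda_P(s_i) : P^*L \to F$ is
an isomorphism. It carries $x_0, \dots, x_N$ to homogeneous coordinates of $P$.
These lie in $W$, as we see by pulling back $s_i(x_j)$ along the section
$\iota_P : C \to \XX$. Thus $\Sigma$ is the image of
\[
 Z = \bigl\{\, w \in W^{N+1} \setminus \{0\} \ \big|\ [w] \in \Sigma \,\bigr\}
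\]
under $w \mapsto [w]$. Expanding the equations of $X$ and $Y$ in a $k$-basis of
$F$ shows that $Z$ is locally closed in the affine $k$-space $W^{N+1}$. It has
finitely many irreducible components, and any two distinct points of an
irreducible $k$-variety lie on an irreducible curve in it \cite[\S6]{Mu}. So we
need only show that $[w]$ is constant on each irreducible curve
$\Gamma \subset Z$.

Let $\widetilde\Gamma$ be the smooth projective model of $\Gamma$, and put
$T = \widetilde\Gamma \otimes_k F$. The inclusion $\Gamma \subset W^{N+1}$ is
given by $N+1$ elements of $\OO(\Gamma) \otimes_k W$. They are rational
functions on $T$, and they satisfy the equations of $X$ because they do so at
every $k$-point of $\Gamma$. As $T$ is a smooth curve, they define an
$F$-morphism $\phi : T \to X$. It sends each $k$-point of $\widetilde\Gamma$
lying over $w \in \Gamma$ to $[w]$. In particular $\phi(T) \not\subset Y$.

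Now $\Omega^1_{T/k} = \OO_T\,dt \oplus (\Omega^1_{\widetilde\Gamma/k} \otimes_k F)$.
Pulling back forms and taking the coefficient of $dt$ gives
$\lambda : \phi^*E \to \OO_T$ with $\lambda(dt) = 1$. By
Proposition~\ref{prop:key}, some $\lambda(s_i) : \phi^*L \to \OO_T$ is
non-zero. Hence $\deg \phi^*L \leq 0$, and $\phi$ is constant because $L$ is
ample. \qed

\end{document}
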